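\documentclass[twocolumn,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\def\ket#1{|#1\rangle}
\def\X{\mathsf{X}}\def\Y{\mathsf{Y}}\def\Z{\mathsf{Z}}
\def\F{\mathbb{F}_2}\def\W{\mathbb{W}}\def\V{\mathcal{V}}
\def\ip#1{\langle #1\rangle}
\def\pf{\noindent\textit{Proof.} }\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{A classification of deterministic closed timelike curves in measurement-based quantum computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flow conditions of the one-way model single out some post-selected closed time-like curves (CTCs) that act unitarily and can be simulated with certainty. Here we find all CTCs built from Clifford gates and $n$ independent rotations that act unitarily for every choice of angles. They are time-ordered products of parts assembled, by a single gluing rule, from networks of free fermions. Flow covers only the case without cycles. We deduce that each of these CTCs equals an ordinary circuit with at most $5n^2$ rotations, and that recognizing them is in $\mathrm{NP}\cap\mathrm{coNP}$.
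\end{abstract}
\maketitle

\section{Introduction}

Bennett, Schumacher and Svetlichny (BSS) modelled closed time-like curves (CTCs) by post-selected teleportation \cite{BS,Sv,Lloyd}. The resulting evolution is generally non-linear, and one would like to know when an ordinary quantum computer can reproduce it with certainty. Dias da Silva, Galv\~ao and Kashefi \cite{DGK} gave a sufficient condition: turn the CTC into a one-way pattern \cite{RB}, remove the Pauli measurements, and find a flow or generalized flow \cite{DK,BKMP}. Pauli flow \cite{BKMP} and ZX-flow \cite{KW} are further sufficient conditions. Mhalla \textit{et al.} \cite{MMPST} studied the larger class of patterns whose branches preserve information at all angles. They gave a criterion that ranges over all sets of vertices, and described the case of one input and one output. To our knowledge the general structure of this class has remained unknown, as has the size of the circuits needed to simulate it.

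In this paper we settle both questions for equal numbers of inputs and outputs, which is the natural setting for a CTC. We give a necessary and sufficient structural condition for a CTC to be unitary at all angles, and show that every such CTC has a deterministic one-way simulation of polynomial size. Free fields have long been known to evolve unitarily through CTCs, while interacting ones generally do not \cite{FPS,Pol}. For our circuits, the classification says exactly how far beyond free fermions unitarity extends.

Section \ref{sec:model} recalls the BSS model and derives a normal form. Section \ref{sec:main} starts from two examples without flow and then states the classification and the simulation theorem. Section \ref{sec:limits} discusses their limits. The longer proofs are in the Appendices.

\section{A normal form for post-selected CTCs}\label{sec:model}

In the BSS model, a circuit $V$ with some qubits sent back in time acts on the others as $\ket\psi\mapsto K\ket\psi/\|K\ket\psi\|$, where $K=\mathrm{Tr}_{CTC}V$. We take $V$ to consist of Clifford gates and $n$ rotations $\exp(i\theta_j\Pi_j/2)$, with Pauli operators $\Pi_j$ and independent angles. This includes all circuits over the gates $J_\theta$ and ${\wedge}Z$ of \cite{DGK}. Ancillas may be prepared in, or post-selected on, stabilizer states, so branches of one-way patterns are included too. Except in section \ref{sec:limits}, there are as many outputs as inputs.

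We call the CTC \emph{deterministic} if $K\not\equiv0$ and each $K(\theta)$ is a multiple, possibly zero, of a unitary. Unlike in the linear CTCs of \cite{AGB}, the multiple may depend on the gates.

Let $M$ be the set of rotations, which we call \emph{sites}. Expanding them gives $K=\sum_{x\in\F^M}m_xK_x$, where
\[
m_x=\prod_j\cos^{1-x_j}(\theta_j/2)\,\sin^{x_j}(\theta_j/2).
\]
Controlled-$i\Pi_j$ gates are Clifford. Hence $\Psi=\sum_x\ket x\ket{K_x}\!\rangle$, with $\ket{K_x}\!\rangle$ the Choi vector, is a stabilizer state of $n$ controls, the inputs and the outputs. We recover $K$ by projecting control $j$ with $(1+\cos\theta_j\,\sigma_z+\sin\theta_j\,\sigma_x)/2$.

Label the operators $1,\sigma_z,\sigma_x,\sigma_y$ on a control by
\[
0,\quad \X=(0,1),\quad \Y=(1,1),\quad \Z=(1,0)\ \in\F^2 .
\]
The names follow the one-way model, where measurements lie in the $XY$ plane. Then
\begin{equation}\label{eq:KK}
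K^\dagger K\propto\sum\pm f_s(\theta)\,Q .
\end{equation}
The sum runs over stabilizers of $\Psi$ that are trivial on the outputs, with label $s$ on the controls and operator $Q^T$ on the inputs. The function $f_s$ has a factor $1$, $\cos\theta_j$, $\sin\theta_j$ or $0$ according as $s_j=0,\X,\Y,\Z$. The non-zero terms are linearly independent. So $K$ is deterministic exactly when $Q=1$ for every $\Z$-free $s$. This is the criterion of \cite{MMPST} in stabilizer language.

Write $s=(a,b)\in\W_M=(\F^2)^M$, and let $q(s)$ be the number of $\Z$ entries modulo 2. With $\ip{s,s'}=a\cdot b'+a'\cdot b$ we have $q(s+s')=q(s)+q(s')+\ip{s,s'}$.

A \emph{loop} of a subspace $S\subseteq\W_M$ is a $\Z$-free vector in $S$, and $\Lambda(S)$ is the span of the loops. A \emph{system} is a subspace of dimension $|M|$ that is orthogonal to all its loops. We regard a binary matrix $T$ as a digraph, with an arc $j\to k$ when $T_{jk}=1$. For $C\subseteq M$ we put $S_C=\{(z,T_Cz):z\in\F^C\}$, where $T_C$ is the principal submatrix.

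\begin{prop}\label{prop:nf}
After some angles are shifted by $\pi/2$, a deterministic CTC has the normal form $K\propto U_0\sum_xm_xE_x$. Here $U_0$ is Clifford, and the $E_x$ are Pauli operators with phases such that $E_0=1$ and
\begin{equation}\label{eq:cocycle}
E_xE_z=(-1)^{x\cdot(z+Tz)}E_{x+z}.
\end{equation}
A CTC in normal form is deterministic if and only if $E_z\propto1$ for each loop $(z,T_Cz)$ of each strongly connected component $C$ of $T$.
\end{prop}

\pf Since $K$ is invertible at some angles, no non-trivial stabilizer acts on the inputs alone or on the outputs alone. The labels in (\ref{eq:KK}) therefore form a space $S$ of dimension $n$, and each $s\in S$ has a unique operator $Q_s$. Loops have $Q_s=1$ and stabilizers commute, so $S$ is a system.

A shift of $\theta_j$ by $\pi/2$ exchanges $\X$ and $\Y$ at $j$. By Lemma \ref{lem:frame} below, such exchanges bring $S$ to the form $\{(z,Tz)\}$. The stabilizer labelled $(z,Tz)$ then says that $K_{x+z}=(-1)^{x\cdot(z+Tz)}K_xE_z$, with $E_z\propto Q_{(z,Tz)}$. This gives $K_z=K_0E_z$ and (\ref{eq:cocycle}). The operator $K_0=K(0)$ is a non-zero multiple of a Clifford unitary.

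Putting $x'=x+z$ and summing site by site gives, for any $c\in\F^M$,
\begin{equation}\label{eq:sum}
\sum_{x,x'}m_xm_{x'}(-1)^{c\cdot x}E_x^\dagger E_{x'}=\sum_zf_{(z,Tz+c)}E_z .
\end{equation}
Order the components so that arcs between them point forward. By (\ref{eq:cocycle}), $\sum m_xE_x$ is the time-ordered product of the corresponding sums for the components. Each factor is isolated by setting the other angles to zero. Applying (\ref{eq:sum}) with $c=0$ to each factor proves the last claim. \qed

The matrix $T$ plays the role of the influence matrix of \cite{RSWH}. If it is acyclic, $K$ is an ordinary circuit with the original rotations. Conversely, a flow, generalized flow or Pauli flow makes $K^\dagger K$ independent of the angles. Then there are no non-zero loops, and $T$ is acyclic because a shortest cycle would give one. Thus the class of \cite{DGK} lies entirely within the acyclic case.

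\section{Deterministic CTCs without flow}\label{sec:main}

Let us begin with a matchgate circuit $V$ \cite{JM}. It acts on the vector $\gamma$ of Majorana operators by $\gamma V=V\,R\gamma$, with $R$ orthogonal. Send the first few qubits back in time, and split $R$ into blocks, with index 2 for their Majoranas and index 1 for the rest.

On even operators the partial trace is proportional to the map $\mathbb E$ that deletes all monomials containing a Majorana of block 2. Put $K=\mathbb EV$ and $g=\mathbb E(V\gamma_2)$, so that $\mathbb E(\gamma_2V)=-g$. Applying $\mathbb E$ to $\gamma V=VR\gamma$ and eliminating $g$, we find $\gamma_1K=KR'\gamma_1$, where
\begin{equation}\label{eq:schur}
R'=R_{11}-R_{12}(1+R_{22})^{-1}R_{21}.
\end{equation}
This matrix is orthogonal, so $K^\dagger K$ commutes with every remaining Majorana and is a scalar. By continuity this holds also when $1+R_{22}$ is singular. Every matchgate CTC with $K\not\equiv0$ is therefore deterministic, and (\ref{eq:schur}) gives its simulation in polynomial time.

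The smallest instance is
\[
V=e^{i\theta\sigma_x\otimes\sigma_x/2}\,e^{i\theta'\sigma_x\otimes\sigma_y/2}=1\otimes A+i\sigma_x\otimes B .
\]
In terms of the cosines and sines of the half angles, $A=cc'-iss'\sigma_z$ and $B=sc'\sigma_x+cs'\sigma_y$. Sending the first qubit back gives $K=2A$. Its norm depends on the angles, so there is no flow.

\subsection{A second example}

Take three copies of this $V$ with independent angles. Prepare their first qubits in $\ket{000}$ and post-select them on $\ket{000}+\ket{111}$. We obtain
\begin{equation}\label{eq:ghz}
K\propto A_1\otimes A_2\otimes A_3-i\,B_1\otimes B_2\otimes B_3 .
\end{equation}
Each $A_i$ and $B_i$ is a multiple of a unitary, and $A_i^\dagger B_i$ is Hermitian. The cross terms in $K^\dagger K$ cancel, so this CTC is deterministic as well. We now show that the mechanisms in these two examples, suitably generalized, are the only ones.

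\subsection{Classification of deterministic CTCs}

Consider a set $M$ of sites together with $d\geq1$ input \emph{legs} and $d$ output legs. For a set $y$ of legs, let $\delta(y)$ be its number of inputs minus its number of outputs. A \emph{box} with $d$ lines is a subspace $L\subseteq\W_M\oplus\F^{2d}$ of dimension $|M|+d$ such that
\begin{equation}\label{eq:box}
\delta(y)\equiv2q(s)\pmod 4\quad\text{for all }(s,y)\in L .
\end{equation}
It is \emph{balanced} if $\delta(y)=0$ whenever $s$ is $\Z$-free. A \emph{node} is a box with $d\leq3$. Nodes are automatically balanced.

To \emph{join} an output leg to an input leg, keep the elements that contain both or neither, and then forget the two legs. A \emph{network} is a box obtained from a direct sum of nodes by joining legs, with cycles allowed. Networks are balanced because $\delta$ is additive.

For a balanced box $L$, let $S(L)$ consist of those $s$ for which $(s,y)\in L$ with $y$ containing only inputs. This $y$ is unique. We call it the \emph{input set} $Ps$, and put $N(L)=\ker P$.

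Physically, legs are Majorana modes. A node with two lines and one site is a matchgate. A general node is a post-selected computation of any size whose value is a real quaternion, that is, a multiple of a one-qubit unitary. Networks of one-site nodes are related to Bouchet's graphic isotropic systems \cite{Bou}, and to the fermionic description of circle graph states in \cite{HIPTZ}.

The gluing rule generalizes (\ref{eq:ghz}). Take pairs of subspaces $N_i\subseteq S_i$ on disjoint sets of sites $A_i\cup\{p_i\}$, for $i=1,\dots,k$, with $a_{p_i}=0$ on $N_i$. Their \emph{junction} is the following pair $(S,N)$ on $\bigcup_iA_i$. The space $S$ consists of the restrictions of all tuples $s_i\in S_i$ with
\begin{equation}\label{eq:junction}
a_{p_1}=\dots=a_{p_k}=b_{p_1}+\dots+b_{p_k},
\end{equation}
and $N$ is defined in the same way from the $N_i$. A pair is \emph{assembled} if it arises by repeated junctions from pairs $(S(L),N(L))$ of networks.

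\begin{theorem}\label{thm:class}
A CTC is deterministic if and only if it has a normal form in which, for every strongly connected component $C$, there is an assembled pair $(S_C,N)$ with $E_z\propto1$ for all $(z,T_Cz)\in N$. The networks used for $C$ can be chosen to have at most $4|C|$ sites in total.
\end{theorem}

For sufficiency, it is enough by Proposition \ref{prop:nf} to check that the loops of an assembled pair lie in $N$. For a network this is balance. For a junction, suppose that a loop has common value 1 in (\ref{eq:junction}). Then some $s_i$ has $\Y$ at $p_i$, so it is a loop of $S_i$ outside $N_i$, which is impossible by induction. Hence the common value is 0, and each $s_i$ is a loop and lies in $N_i$.

Necessity is proved in Appendices \ref{app:sys}--\ref{app:class}. The networks and junctions form a certificate of polynomial size that is checked by linear algebra over $\F$. A stabilizer violating the criterion after (\ref{eq:KK}) certifies the opposite answer. Recognizing deterministic CTCs is therefore in $\mathrm{NP}\cap\mathrm{coNP}$.

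\subsection{Deterministic simulations of all these CTCs}

The classification implies that post-selection can always be removed at polynomial cost in circuit size.

\begin{theorem}\label{thm:sim}
Consider a deterministic CTC with $n$ sites, and any angles with $K(\theta)\neq0$. Then $K(\theta)$ is proportional to a product of one Clifford unitary and at most $5n^2$ Pauli rotations, acting on the time-respecting qubits only.
\end{theorem}

The proof is in Appendix \ref{app:sim}. Written with $J_\theta$ and ${\wedge}Z$ gates, this circuit gives a one-way pattern with flow, of polynomial size. The new angles are in general non-linear functions of the old ones, as in (\ref{eq:schur}).

\section{Limits of the classification}\label{sec:limits}

Theorem \ref{thm:sim} does not say that the new angles are easy to compute. For a Boolean circuit $F$, let $n_0$ and $n_1$ count its rejected and accepted inputs. Real gates suffice to evaluate $F$ on a uniform superposition, since a Toffoli gate with a fresh target can be built from CNOTs and $\pi/4$ rotations about $\sigma_y$ \cite{Bar}. Post-selecting all other qubits on $\ket+$ leaves the answer qubit in the state $n_0\ket0+n_1\ket1$. Let this qubit control $i\sigma_z$, and post-select it on $\ket+$ too. Then $K\propto n_0+in_1\sigma_z$.

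This is essentially the construction of de Beaudrap, Kissinger and van de Wetering \cite{BKW}. We only add that the two coefficients stay real at all angles, so the CTC is deterministic in our sense. Finding the circuit of Theorem \ref{thm:sim}, with angles given to polynomially many digits, is thus \#P-hard in general.

Nor should we expect a classification with short certificates when there are more outputs than inputs.

\begin{prop}
If extra outputs are allowed, deciding whether $K(\theta)$ is a multiple of an isometry for all $\theta$ is coNP-complete.
\end{prop}

\pf The criterion after (\ref{eq:KK}) still applies, which gives membership in coNP. We reduce from monotone one-in-three satisfiability \cite{Sch}, with variables $u_1,\dots,u_r$ and an extra bit $u_0$.

For each clause $\{i,j,k\}$ take sites with labels $(u_0,u_i+u_j+u_k)$ and $(u_i,u_0+u_j)$, and duplicate every site. Take one input qubit with operator $\sigma_z^{u_0}$. As $u$ varies these Pauli operators commute, so with suitable signs they form a stabilizer group. Let $\Psi$ purify the maximally mixed state of its code, the purifying qubits being the outputs. Preparing $\Psi$, post-selecting the rotated controls and teleporting the input realizes the corresponding $K$.

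The label of $u$ with $u_0=1$ is $\Z$-free exactly when $u_i+u_j+u_k=1$ and $u_iu_j=0$ in every clause. This says that $u$ solves the instance. \qed

\section{Conclusion}

We have classified the BSS CTCs made of Clifford gates and independent rotations that act unitarily at all angles. Beyond the acyclic case described by flow, they consist of free-fermion networks with quaternion nodes, glued at junctions. Each has a deterministic one-way simulation of polynomial size, although its angles can be hard to compute.

We have not found a polynomial-time algorithm that produces the decomposition of Theorem \ref{thm:class}. It is also open whether Theorem \ref{thm:sim} extends to isometries.

\appendix

\section{Systems}\label{app:sys}

We write $\X_j$ for the vector with entry $\X$ at $j$ and zeros elsewhere, and $s_A$ for the restriction of $s$ to $A$. For $\phi\in\{\X,\Y\}^M$, let $[\phi]$ be the space of vectors with $s_j\in\{0,\phi_j\}$ for all $j$. We call $\phi$ a \emph{frame} of $S$ if $S\cap[\phi]=0$.

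\begin{lemma}\label{lem:frame}
Let $S$ be a system and let $w$ be $\Z$-free. There are a frame $\phi$ and $\ell\in\Lambda(S)$ with $w+\ell\in[\phi]$.
\end{lemma}

\pf Choose $\phi$ with $w\in[\phi]$. Suppose that $\ell\in S\cap[\phi]$ has $\ell_j\neq0$. Adding $\ell$ to $w$ if necessary, assume $w_j=0$. Change $\phi_j$ to obtain $\phi'$. Vectors in $S\cap[\phi']$ are orthogonal to the loop $\ell$, so they vanish at $j$. Thus $S\cap[\phi']\subsetneq S\cap[\phi]$, and we repeat. \qed

We note three consequences.
\begin{itemize}
\item Every coset of $S$ contains a $\Z$-free vector, since $\W_M=S\oplus[\phi]$ in a frame.
\item The proof with $w=0$ lets us prescribe $\phi_p$ at one site, unless a non-zero loop is supported on $p$ alone.
\item Every loop of $S^\perp$ lies in $S$. Indeed, for every $\phi$ the space $S^\perp\cap[\phi]$ contains $S\cap[\phi]$ and has the same dimension.
\end{itemize}

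Working in a frame means exchanging letters so that $\phi$ is $\X$ everywhere. Then $S=\{(z,Tz)\}$. Let $t_k$ be the basis vector with $z$ supported on $k$, so that $\ip{t_j,t_k}=T_{jk}+T_{kj}$. If $j$ has a self-arc, then $t_j$ is a loop and all arcs at $j$ are two-way. Otherwise $q(t_j)=1$, and changing $\phi_j$ gives another frame, with
\begin{equation}\label{eq:lc}
T_{kl}\mapsto T_{kl}+T_{kj}T_{jl}\qquad(k,l\neq j).
\end{equation}

The \emph{deletion} $S\setminus v$ is the subspace with $a_v=0$, viewed also as a system on $M-v$. Its matrix is $T_{M-v}$.

No arc enters a set $A$ exactly when $\dim(S\cap\W_A)=|A|$. Strong connectivity is therefore independent of the frame. We call $S$ \emph{indecomposable} if it is not a direct sum over a partition of $M$, which means that its digraph is connected.

\begin{lemma}\label{lem:link}
If $S$ is strongly connected and $\emptyset\neq A\subsetneq M$, then some loop $\ell$ has $\ell_A\notin S$.
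\end{lemma}

\pf We use a standard irreducibility argument for determinants (compare \cite{HL}). Let $D=\mathrm{diag}(d_j)$. For $d\in\F^M$, the polynomial $\Delta=\det(1+DT)$ equals 1 exactly when the $\phi$ with $\Y$ on the support of $d$ is a frame. If all loops split over $A$ and its complement, then $\Delta$ factors accordingly as a Boolean function. Being multi-affine, it also factors as a polynomial.

Take $j\in A$ and $k\notin A$. A Schur complement gives
\[
\Delta=\Delta_0\big[(1+d_j\tau_{jj})(1+d_k\tau_{kk})+d_jd_k\tau_{jk}\tau_{kj}\big].
\]
Here $\tau_{jk}$ is the power series that sums, over walks from $j$ to $k$ with interior avoiding both, the product of the interior variables. Shortest paths contribute distinct monomials of least degree, so $\tau_{jk}\tau_{kj}\neq0$. This contradicts the factorization. \qed

Call $t\in S$ \emph{elementary} if $t\equiv t_k$ modulo $\Lambda(S)$ for some frame and some site $k$ without a self-arc. Then $q(t)=1$.

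\begin{lemma}\label{lem:move}
Let $S$ be an indecomposable system with $S\neq\Lambda(S)$.
(a) For every $\Z$-free $w\notin S$ there is an elementary $t$ such that $w+t$ is $\Z$-free.
(b) If an elementary vector is orthogonal to $S$, then $\dim S/\Lambda(S)=1$.
\end{lemma}

\pf (a) By Lemma \ref{lem:frame} we may take $w=(0,c)$ with $c\neq0$. Ignoring directions, take a shortest path from the support of $c$ to a site $k$ without a self-arc. All its other sites have self-arcs, so its arcs are two-way. Let $z$ be its indicator. Then $Tz+c$ equals 1 along the path, so $t=(z,Tz)$ works.

(b) Let $t_k$ be orthogonal to $S$, and let $U$ be the set of sites $j$ with $t_j\in\Lambda(S)+\ip{t_k}$. All arcs at sites of $U$ are two-way. If $U\neq M$, take a shortest path from a site of $U$ without a self-arc to a site outside $U$. Its interior sites have self-arcs and its ends do not, so its indicator gives a loop. This puts the last site in $U$, a contradiction. \qed

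\begin{lemma}\label{lem:ear}
Let $S$ be strongly connected with $n\geq2$. After exchanging $\X$ and $\Y$ at some sites, there is a site $v$ such that $S\setminus v$ is a strongly connected system and one of the following holds.

(I) Some loop has $\Y$ at $v$.

(II) We have $n\geq3$, and there is a site $p$ with $\Z_p+\Y_v\in S$, with $b_v=a_p+b_p$ on $S$, and with $a_p=a_v=0$ on all loops.
\end{lemma}

\pf By Lemma \ref{lem:link}, every site is non-zero in some loop. If no loop has $\Y$ at $j$, then $j$ has no self-arc and we change the frame there. So we may assume that every site carries $\Y$ in some loop.

Let $M'$ be a maximal proper subset inducing a strongly connected digraph, single sites being allowed. Take a shortest path $v_1\to\dots\to v_r$ outside $M'$ that is entered from $M'$ and returns to it. By maximality it contains all remaining sites. If $r=1$ we have (I).

Let $r\geq2$. Arcs from $M'$ enter only $v_1$, arcs to $M'$ leave only $v_r$, and no forward arc skips a site of the path. In particular $v_1$ has a one-way arc, and hence no self-arc.

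If $v_i$ has no self-arc, change the frame at $v_i$ and delete it. By (\ref{eq:lc}) this preserves the arcs within $M'$ and shortens the path, so the result is strongly connected. We therefore have (I) if a loop has $\X$ at such a $v_i$. Assume that no loop does.

Suppose that $\{v_2,\dots,v_r\}$ contains a cycle or a self-arc. Then there is a non-zero loop with $z$ supported in this set. Choose one whose first site $v_i$ is earliest. The site $v_{i-1}$ has no self-arc, and the loop has $\X$ there, a contradiction.

So the only arc entering $v_2$ comes from $v_1$, and it is the only arc leaving $v_1$. Hence $\X_{v_1}+\Z_{v_2}\in S$, and $b_{v_1}=a_{v_2}$ on $S$. Exchanging letters at $v=v_1$ and $p=v_2$ gives (II). \qed

\section{Balanced boxes are networks}\label{app:net}

Extend the bilinear form by adding $|y\cap y'|$. On vectors with $|y|$ even, $q(s)+\delta(y)/2$ is a quadratic form with this polar form. Its radical is spanned by $\Omega=(0,\text{all legs})$, and boxes are the maximal subspaces on which it vanishes. So a box contains $\Omega$ and every vector orthogonal to the box. Joining two legs lowers the dimension by one, and so gives a box again. A \emph{wire} is the box with one line and no sites.

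If $L$ is balanced, no non-empty set of outputs is orthogonal to $L$, since it would belong to $L$. Hence every set of outputs occurs in $L$, and $\dim S(L)=|M|$. Since $\ip{s,s'}\equiv|Ps\cap Ps'|$ and loops lie in $\ker P$, the space $S(L)$ is a system.

It follows that every coset $c+L$ has $\Z$-free members. Its \emph{height} $h$ is the maximum of $\delta$ over them. Adding $\Omega$ reverses the sign of $\delta$, so $h\geq0$. A coset is even or odd according to the size of its leg sets, and $h$ has the same parity. We use two constructions.

For even $c$, the \emph{extension} $L[c]$ has a new site $v$. It is spanned by the vectors $t+\ip{c,t}\X_v$ with $t\in L$, and by whichever of $c+\Y_v$ and $c+\Z_v$ satisfies (\ref{eq:box}). It is balanced if $h\leq2$. By orthogonality, a box that has an element with $a_v=1$ is the extension of its deletion $\{a_v=0\}$ by that element. If it has no such element, then it contains $\X_v$, and we can exchange letters at $v$.

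For odd $c$, the \emph{cut} has a new input $u$ and a new output $u'$. It is spanned by the vectors $t+\ip{c,t}\{u,u'\}$, and by whichever of $c+\{u\}$ and $c+\{u'\}$ satisfies (\ref{eq:box}). It is balanced if $h=1$. Joining $u'$ to $u$ recovers $L$.

We also need the following theorem of McCarty (\cite{McC}, Theorem 2.1, in the equivalent form given in section 2 there). Let $G$ be a connected graph with even degrees, with loops and parallel edges allowed, and with a root of degree $2m$. Let some edges be marked \emph{odd}. \emph{Shifting} at a vertex reverses the marks on its non-loop edges. Among partitions of the edges into $m$ trails that start and end at the root, the maximum number of trails with an odd number of odd edges is
\begin{equation}\label{eq:mc}
\min\Big(\#\{\text{odd edges inside }D\}+\sum_H\kappa_H\Big).
\end{equation}
The minimum is over all shiftings and all vertex sets $D$ containing the root. The sum is over the components $H$ of $G-D$. If $2d_H$ edges leave $H$, then $\kappa_H$ is whichever of $d_H$ and $d_H-1$ has the parity of the number of odd edges incident with $H$.

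\begin{prop}\label{prop:net}
Let $L$ be a balanced box.

(a) $L$ is a network.

(b) If a $\Z$-free member of a coset has $\delta<h$, there is another whose leg set differs in two legs, each an added input or a removed output.

(c) If $(0,y)\in L$ is neither $0$ nor $\Omega$, then $L$ is a direct sum of two balanced boxes, one of which has legs $y$.

(d) For any site $v$, the elements with $a_v=1$, if there are any, form a coset of height at most 2 of the deletion.
\end{prop}

\pf A balanced box without sites is a sum of wires. Assume (a) for at most $n$ sites. We prove (b) and (c) for such boxes, and then (d) and (a) for $n+1$ sites.

\textit{Choosing the network.} Consider networks for $L$ in which every node has a site, and no node with $d\geq2$ contains a wire, meaning an element $(0,y)$ with $|y|=2$. Wires split off as direct summands, so any network can be put in this form. In such a node only $0$ and $\Omega$ have $s=0$, so $d$ is at most the number of sites plus one. We may therefore choose a network maximizing $\sum d$.

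Every coset of height 1 of a node then contains a single leg $(0,\{u\})$. Otherwise its cut would be a balanced box with $d+1$ lines and no wire. By induction this is a network of our form, and each of its $d+1$ inputs enters a node. Substituting it for the node would increase $\sum d$.

For a node $L_\nu$ and a vector $w$ on its sites, put
\[
\mathcal F(w)=\{y:(s,y)\in L_\nu\text{ for some $s$ with $w+s$ $\Z$-free}\}.
\]
We claim that one of two cases holds:
\begin{itemize}
\item \emph{tame}: $(w,y_\nu)\in L_\nu$ for some $y_\nu$, and $\mathcal F(w)=\{y:\delta(y+y_\nu)=0\}$;
\item \emph{wild}: $d=3$, and $\mathcal F(w)$ consists of all even sets.
\end{itemize}
If $d\leq2$, every odd coset has height 1, so $L_\nu$ projects onto all vectors on its sites. By dimension, the node has two lines and one site. Each even leg set then occurs with a unique $s$, and the claim follows from (\ref{eq:box}).

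Let $d=3$, let $I$ be the set of inputs, and let $y\notin\mathcal F(w)$ be even. The coset of $(w,y+I)$ does not reach $\delta=3$, so it has height 1. Hence $(w,y+I+\{u\})\in L_\nu$ for some leg $u$, and $\delta(I+\{u\})=2$. So $w$ has a partner $y_\nu$, unique up to complement, and $\delta(y+y_\nu)\neq0$. Conversely, given a partner $y_\nu$, balance forces $\delta(y+y_\nu)=0$ on $\mathcal F(w)$. This proves the claim.

We may also assume that all nodes are connected to the external legs. A component with no external legs can be opened at an edge and spliced into any other edge. Its two open ends always carry equal bits, and complementing all its edges changes that bit without changing $s$. So $L$ is unaffected.

For (c), an element with $s=0$ restricts to $0$ or $\Omega$ on every node. No edge joins nodes of the two kinds, so the network falls into two parts.

\textit{The signed graph.} Fix a coset $(w,y_0)+L$. Let $G$ be the digraph of the network, with all $2m$ external legs attached to a root. Mark the legs $y_\nu$ at each tame node, none at wild nodes, and $y_0$ at the root. Call an edge odd if exactly one of its ends is marked. At each wild node add two odd edges from the node to itself. Each of them will contribute $\pm1$ to $\delta$.

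Add the marks to the leg set at each vertex. By the claim, the leg sets of the $\Z$-free members of the coset are exactly the root values of the following assignments of bits to half-edges: the two halves differ precisely on odd edges, and $\delta=0$ at every node.

Point a half-edge toward its vertex if it is a head with bit 0 or a tail with bit 1, and away otherwise. The conditions now say that at each node half of the half-edges point toward it, and that an edge has both halves toward or both away precisely when it is odd. Exactly $m+\delta$ half-edges point toward the root.

For (b), compare the given assignment with one of larger $\delta$. At each node, pair the half-edges that change from toward to away with those that change in the opposite sense. The difference splits into closed trails and trails from the root to itself, and reversing any one of them gives a valid assignment. By counting, some trail turns both of its ends toward the root. Reversing it proves (b).

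Next take a partition into $m$ root trails, $k$ of them odd. Start each trail pointing toward the root and propagate the orientation along it. It ends toward the root exactly if it is odd, so $\delta=k$. Therefore (\ref{eq:mc}) is at most $h$.

\textit{Adding a site.} Write a balanced box with $n+1$ sites as $L[c]$. By (b), $\delta$ takes every even value from $-h$ to $h$ on the $\Z$-free members of $c+L$. A member with $\delta=4$ would give an unbalanced $\Z$-free element of $L[c]$. So $h\leq2$, which is (d).

Choose a minimizer in (\ref{eq:mc}). Shifting only complements the marks at a vertex, which is harmless because every box contains $\Omega$. Define \emph{pieces} and their \emph{costs} as follows:
\begin{itemize}
\item each component $H$, with $d_H$ lines and cost $\kappa_H$;
\item each wild node in $D$, with three lines and cost 2;
\item each other odd edge inside $D$, viewed as a wire, with cost 1.
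\end{itemize}
The coset $c+L$ is obtained from the network by replacing each piece with a coset of it, whose parity is that of its cost. The total cost is even and at most 2.

A piece of cost 0 has one line. Both it and its coset are the direct sum of a wire and a part involving only sites, and we may move that part into another piece. If there are no pieces, take any wire as a piece of cost 0. We are left with one even piece with at most three lines, or two odd pieces with at most two lines each.

In the first case, replace the piece by its extension, which is a node. In the second, replace both pieces by their cuts, which are nodes. Join the new legs of cut $i$ to the legs $u_i,u_i'$ of a two-line node for $v$. This node contains every even leg set $y$, with $a_v=y_{u_1}+y_{u_1'}$ and $b_v=y_{u_1}+y_{u_2}$, where $u_1,u_2$ are its inputs.

In both cases we get a network whose elements with $a_v=0$ restrict to $L$, and whose elements with $a_v=1$ restrict to $c+L$. It therefore equals $L[c]$. \qed

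\section{Necessity in Theorem \ref{thm:class}}\label{app:class}

Let $S$ be a strongly connected system. For the induction we allow any subspace $N$ with $\Lambda(S)\subseteq N\subseteq S\cap S^\perp$ on which $q$ vanishes. For a deletion $S_0$ we use $N_0=N\cap S_0$, so that $S_0/N_0\subseteq S/N$.

\subsection{Gaussian pairs}

Call $(S,N)$ \emph{Gaussian} if $S=S(L)$ and $N(L)\subseteq N$ for some balanced box $L$.

Let $P$ be a linear map from $S$ to even subsets of $m$ inputs, with $|Ps|\equiv2q(s)\pmod4$. In a frame, view $P$ as a matrix acting on $z$. The elements
\begin{equation}\label{eq:LP}
\big((z,Tz+P^Ty),\ \text{inputs }y+Pz,\ \text{outputs }y\big)
\end{equation}
form a box with input sets $P$. Every balanced box has this form. Indeed, its elements with $z=0$ are $\Z$-free, so they match outputs to inputs by a permutation, and orthogonality fixes the rest. Formula (\ref{eq:LP}) with $m\leq2$ shows that pairs with one site are Gaussian.

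For a Gaussian pair we always choose $L$ with the fewest lines. This has two consequences.

\textbf{(G1)} \textit{$P$ is onto the even sets.} Since $S$ is indecomposable, one summand in Proposition \ref{prop:net}(c) would have no sites and could be dropped. So only $0$ and $\Omega$ have $s=0$. By duality, every even leg set occurs in $L$.

\textbf{(G2)} \textit{No vector of $N$ has an input set of size 4.} Such a set is orthogonal to all even sets, so $m=4$. We could then replace each $Ps$ by whichever of $Ps$ and its complement avoids the fourth input. By (\ref{eq:LP}) this gives a three-line box, necessarily balanced, whose kernel lies in $N$.

\subsection{Hubs}

A \emph{hub} of $S$ is a space $\bar S=\bigoplus_{i=1}^k\bar S_i$ of dimension $n$, with $k\geq2$, such that $S\cap\bar S$ has codimension one in $\bar S$ and contains $\Lambda(S)$. Here the \emph{branches} $\bar S_i$ are indecomposable and live on the parts $A_i$ of a partition of $M$. Let $\iota$ be the functional on $\bar S$ with kernel $S\cap\bar S$.

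By Lemma \ref{lem:link}, each branch has a loop $\ell_i$ with $\iota(\ell_i)=1$. For a loop $\ell$ and a vector $s$ of $\bar S_i$, and for $j\neq i$, the vector $\ell+\iota(\ell)\ell_j$ is a loop of $S$. It is orthogonal to $s+\iota(s)\ell_j\in S$, so $\ip{\ell,s}=0$. Thus $\bar S$ is a system. It has a frame, so the branches are systems too.

Define $\pi:\bar S\to S/N$ by $\pi(s)=s+\iota(s)\ell_1$. This map kills all loops of $\bar S$ and preserves $q$. The spaces $\V_i=\pi(\bar S_i)$ are mutually orthogonal, and $\V_i\neq0$ exactly when $\bar S_i\neq\Lambda(\bar S_i)$. Lemma \ref{lem:move}(b) gives the following fact.

\textbf{(H1)} \textit{If $t\in\bar S_i$ is elementary and $\pi(t)\in\V_j$ for some $j\neq i$, then $\pi(t)$ spans $\V_i$.} In particular, equal non-zero spaces of two branches are one-dimensional.

The non-trivial coset of $\bar S$ in $S+\bar S$ contains a $\Z$-free vector $g$. No such vector lies in $S$, because $\Lambda(S)\subseteq\bar S$. Hence:

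\textbf{(H2)} $S=\{s+\iota(s)g:s\in\bar S\}$, \textit{and $g_{A_i}\notin\bar S_i$ for each $i$.} If the second statement failed, then $S\cap\W_{M-A_i}$ would have dimension $n-|A_i|$, contrary to strong connectivity.

A hub is \emph{proper} if the $\V_i$ include three distinct non-zero spaces.

\begin{prop}\label{prop:dich}
Every such pair $(S,N)$ is Gaussian or has a proper hub.
\end{prop}

\pf We use induction on $n$. Take $v$ from Lemma \ref{lem:ear} and put $S_0=S\setminus v$. There are four cases.

\textit{Case (I), $S_0$ Gaussian with box $L_0$.} Let $w+\Y_v$ be the given loop. It is orthogonal to $S$, so $b_v=\ip{w,s}$ for $s\in S_0$. Put $c=(w,\emptyset)$. The extension $L_0[c]$ gives the space $S$, with kernel $N(L_0)+\ip{w+\Y_v}\subseteq N$.

If $h\geq4$, apply Proposition \ref{prop:net}(b) twice, starting from $c$. We obtain a loop $w+\Y_v+s$ with $s\in S_0$ and $|Ps|=4$. Then $s\in N_0$, contradicting (G2). So $h\leq2$ and $(S,N)$ is Gaussian.

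\textit{Case (I), $S_0$ has a proper hub $\bar S$.} Write $w_i=w_{A_i}$, and call branch $i$ \emph{active} if $w_i\notin\bar S_i$. We claim that all active branches with non-zero $\V_i$ have the same $\V_i$.

Otherwise take three branches with distinct non-zero spaces, the first two active. For each active one, Lemma \ref{lem:move}(a) gives an elementary $t^i$ with $w_i+t^i$ $\Z$-free. If the third is active, renumber so that $\iota(t^1)=\iota(t^2)$, and put $t=t^1+t^2$. If it is not, put $t=t^1+t^2+t'$, choosing $t'\in\{w_3,w_3+\ell_3\}$ so that $\iota(t)=0$.

In either case $t\in S_0$ and $q(t)=0$. In $S$, the vector $w+\Y_v+t$ is $\Z$-free away from $v$ and has $q=0$, so it is a loop. Hence $t\in N_0$ and $\pi(t^1)=\pi(t^2)$. By (H1), $\V_1=\V_2$, a contradiction.

Now put
\[
\bar S'=\{s+\ip{w,s}\X_v:s\in\bar S\}+\ip{w+\Y_v}.
\]
It meets $S$ in codimension one. Inactive branches remain direct summands, since their $w_i$ are loops.

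To see that $\bar S'$ contains $\Lambda(S)$, take an inactive branch $i$ with $\V_i\neq0$. A loop $\ell$ of $S$ outside $\bar S'$ has $\ell_{A_i}\in g_{A_i}+\bar S_i$, so we may choose $g$ to agree with $\ell$ on $A_i$. By (H2) and Lemma \ref{lem:move}(a), there is $t\in\bar S_i$ with $q(t)=1$ and $g+t$ $\Z$-free. So $\ip{g,t}=1$. Neither $g$ nor $g+t$ lies in $S_0$, so $t\in S_0$. As a vector of $S$ it vanishes at $v$, since $\ip{w_i,t}=0$. Thus $\ip{\ell,t}=1$, a contradiction.

So $\bar S'$ is a hub of $S$. Each old branch lies within one new branch, whose space contains the old space. Of three old branches with distinct non-zero spaces at most one is active, so they lie in different new branches. By (H1) the three new spaces are distinct.

\textit{Case (II), $S_0$ has a proper hub $\bar S$.} Put
\[
\bar S'=\{s+(a_p+b_p)\X_v:s\in\bar S\}+\ip{\Z_p+\Y_v}.
\]
It meets $S$ in codimension one and contains $\Lambda(S)=\Lambda(S_0)$. Only the branch containing $p$ is altered. As before, (H1) shows that $\bar S'$ is proper.

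\textit{Case (II), $S_0$ Gaussian with box $L_0$.} Orthogonality to $\Z_p+\Y_v$ gives $a_p=0$ on $N_0$. Hence $a_p=|Ps\cap I_A|\bmod2$ on $S_0$, for some set $I_A$ of inputs. Since $S_0$ is strongly connected, $a_p\not\equiv0$, so $I_A$ is non-empty and proper.

The functional $a_p+|y\cap I_A|$ on $L_0$ vanishes on elements without outputs. It therefore equals $|y\cap O_A|$ for some set $O_A$ of outputs. So $(\X_p,I_A\cup O_A)$ is orthogonal to $L_0$, and belongs to it.

By Proposition \ref{prop:net}(c), deleting $p$ from $L_0$ gives $L_A\oplus L_B$, where $L_A$ has legs $I_A\cup O_A$. The elements with $a_p=1$ form the direct sum of an odd coset of $L_A$ and an odd coset of $L_B$. Heights add, so by (d) both have height 1.

Let $m_A$ and $m_B$ be the numbers of lines of the two summands. Splitting
\[
S(L_A)\oplus S(L_B)\oplus\ip{\X_p+\X_v,\ \Z_p+\Y_v}
\]
into indecomposable summands gives a hub of $S$, whose intersection with $S$ is $\{s\in S:a_p=a_v\}$. If it is proper we are done, so assume that it is not.

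Suppose that $m_A,m_B\geq2$. By (G1), each of $S(L_A)$ and $S(L_B)$ has a branch with non-zero space. The branch on $\{p,v\}$ has space $\ip{\Z_p+\Y_v}$. Two of these three spaces coincide.

If the branch in $A$ is one of the two, then by (H1) its space is spanned by a vector $s\in S_0$ with exactly one $\Z$. By (d), $Ps$ is a two-element subset of $I_A$. It is orthogonal to all even subsets of $I_A$, so $Ps=I_A$ and $m_A=2$. The same applies to $B$, and (G2) rules out a coincidence between the branches in $A$ and $B$.

Up to exchanging $A$ and $B$, two possibilities remain:
\begin{itemize}
\item $m_A=2$, and $\Z_p+\Y_v+s\in N$ for some $s\in S_0$ with $Ps=I_A$;
\item $m_A=1$.
\end{itemize}
In the second, add a wire to $L_A$ and $L_0$, and add its input to $I_A$. In both, put $c=(\Z_p,I_A)$. On elements without outputs we have $\ip{c,\cdot}=a_p+b_p$. So $L_0[c]$ gives the space $S$, with $P(\Z_p+\Y_v)=I_A$, and its kernel lies in $N$.

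For a $\Z$-free member of $c+L_0$, the legs of $B$ contribute at most 1 to $\delta$, and the four legs of $A$ contribute at most 2. Since $h$ is even, $h\leq2$. Thus $(S,N)$ is Gaussian. \qed

\subsection{From hubs to junctions}

We prove by induction that $(S,\Lambda(S))$ is assembled. If it is Gaussian, then $N(L)=\Lambda(S)$ and Proposition \ref{prop:net}(a) applies. Otherwise take a proper hub, so that $k\geq3$.

Work in a frame of $\bar S$, with block-diagonal matrix $\bar T=\bigoplus T_i$. Choose $g=(0,\alpha)$ and write $\iota=\beta\cdot z$. By (H2) this is also a frame of $S$, and
\begin{equation}\label{eq:rank1}
T=\bar T+\alpha\beta^T .
\end{equation}
Let $S_i$ be the space on $A_i\cup\{p_i\}$ with matrix
\begin{equation}\label{eq:piece}
\begin{pmatrix}T_i&\alpha_{A_i}\\ \beta_{A_i}^T&0\end{pmatrix}.
\end{equation}
Its elements are $s+\xi g_{A_i}$, with $s\in\bar S_i$ and entry $(\xi,\iota(s))$ at $p_i$.

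A loop of $S_i$ with $\xi=1$ would give a loop $s+g$ of $S$ outside $\bar S$. So its loops have $\xi=0$ and come from loops of $\bar S_i$.

Such a loop $\ell$ is orthogonal to $S_i$ if $\ip{\ell,g}=\iota(\ell)$. Both sides vanish on $\Lambda(\bar S)\cap S=\Lambda(S)$. Moreover $\ip{\ell_1,g}=1$, since otherwise $\ell_1$ would be a loop of $S^\perp$ outside $S$. Hence $S_i$ is a system.

It is also strongly connected. Otherwise some non-empty subset of $A_i$ has no entering arcs, or no leaving arcs, in (\ref{eq:piece}). By (\ref{eq:rank1}) the same would hold in $T$.

Each $S_i$ has $n_i=|A_i|+1<n$ sites, and $(S,\Lambda(S))$ is the junction of the pairs $(S_i,\Lambda(S_i))$. This completes the induction.

Finally, each such step adds $k$ sites. It lowers the sum of $n_i-2$ over all current parts by $k-2\geq k/3$, and this sum stays non-negative. So at most $3n$ sites are added in total. \qed

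\section{Proof of Theorem \ref{thm:sim}}\label{app:sim}

By the factorization in Proposition \ref{prop:nf}, we may assume that $S$ is strongly connected. Clifford factors can be moved to the left of Pauli rotations. Circuits with a bounded number of Pauli rotations form a compact set, so it suffices to treat generic angles. We follow the decomposition of Appendix \ref{app:class}, with $N=\Lambda(S)$, and write $n^*\leq4n$ for the total number of sites in its networks.

Call a site $p$ \emph{free} if $a_p=0$ on all loops, and write $K=\cos(\theta_p/2)K^++\sin(\theta_p/2)K^-$. Along with the theorem we prove the following.

\begin{lemma}\label{lem:free}
If $n\geq2$, $p$ is free and $K^+\neq0$, then $K^-=\lambda K^+WEW^\dagger$. Here $\lambda$ is real, $E^2=-1$, and $E\propto Q_s$ for some $s$ with $a_p=1$. The operator $W$ is a product of at most $n^*$ rotations generated by operators $Q_s$ with $a_p=0$.
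\end{lemma}

Again generic angles suffice, by compactness.

\textit{Gaussian case.} By (G1), $P$ is onto and $m\leq n+1$. Choose $z_u$ with $Pz_u=\{u,u+1\}$. The operators $E_{z_u}$ satisfy the defining relations of the generators $\gamma_u\gamma_{u+1}$ of the real even Clifford algebra on $m$ Majoranas. This defines a representation of that algebra.

Since $E_z=\pm1$ on $\ker P$, each $E_z$ is the image of a signed monomial $\hat E_z$ on the set $Pz$. These monomials also obey (\ref{eq:cocycle}). Put $\hat K=\sum m_x\hat E_x$. By (\ref{eq:sum}), $\hat K^\dagger\hat K$ is a scalar and
\[
\hat K^\dagger\gamma_u\hat K=\sum_zf_{(z,Tz+P^T\{u\})}\,\gamma_u\hat E_z .
\]
By (\ref{eq:LP}), the non-zero terms correspond to $\Z$-free elements of $L$ with the single output $u$. By balance, each is a multiple of one Majorana. So $\hat K$ is a real multiple of an element of $\mathrm{Spin}(m)$. Up to sign, such an element is a product of $m(m-1)/2\leq5n^2$ plane rotations $\exp(\varphi\gamma_u\gamma_{u'})$, whose images are Pauli rotations.

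For the lemma, choose a frame with $\X$ at $p$. As before, $a_p=|Ps\cap I_A|\bmod2$ for some $I_A$. Put $U=(\hat K^+)^{-1}\hat K^-$. For every real $t$, $1+tU$ is a multiple of an element of $\mathrm{Spin}(m)$, so $U$ is a scalar plus a quadratic term. It is odd in the Majoranas of $I_A$, so
\[
U=\sum_{u\in I_A,\ u'\notin I_A}c_{uu'}\gamma_u\gamma_{u'} .
\]
Also $U^2$ is a scalar. Its quartic coefficients are, up to a factor, the $2\times2$ minors of $c$, so $c$ has rank at most one. Then $m-2\leq n$ plane rotations, inside $I_A$ and inside its complement, bring $U$ to a multiple of one monomial.

\textit{Junction case.} Use the frame of (\ref{eq:rank1}) and drop $U_0$. Write $\ell_2=(z^*,\bar Tz^*)$ and put $\Gamma=E_{z^*}$. This operator corresponds to $\ell_2+g\in S$. Hence $\Gamma^2=-1$, and $\Gamma$ anticommutes with $E_x$ exactly when $(\alpha+\beta)\cdot x=1$.

Put $F_x=E_x$ if $\beta\cdot x=0$, and $F_x=\Gamma E_x$ otherwise. Substitution shows that the $F_x$ obey (\ref{eq:cocycle}) with $\bar T$ in place of $T$. Those of different branches therefore commute. Define sums over $x\in\F^{A_i}$ by
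\[
K_i=\sum m_xF_x,\qquad K_i'=\sum m_x(-1)^{\alpha\cdot x}F_x .
\]
Since $(1+\Gamma)E_x=F_x+(-1)^{\alpha\cdot x}F_x\Gamma$, we have
\begin{equation}\label{eq:op}
(1+\Gamma)K=\prod_iK_i+\Big(\prod_iK_i'\Big)\Gamma .
\end{equation}

The operator $F_x$ corresponds to $s+\iota(s)\ell_2$, where $s=(x,\bar Tx)$. It is thus a scalar when $s$ is a loop. So $K_i$ is deterministic, and so is
\[
\cos(\theta_{p_i}/2)K_i+\sin(\theta_{p_i}/2)K_i'\Gamma ,
\]
which is a normal form for $S_i$ with $p_i$ free.

By induction, $K_i^{-1}K_i'\Gamma=\lambda_iW_iG_i\Gamma W_i^\dagger$. Here $W_i$ and the Pauli operator $G_i$ belong to the algebra of branch $i$, and $(G_i\Gamma)^2=-1$. Conjugation by $\Gamma$ preserves each of these commuting algebras. For any set $R$ of branches we therefore get
\begin{equation}\label{eq:prod}
\Big(\prod_{i\in R}K_i^{-1}K_i'\Big)\Gamma=\lambda W_R\Gamma_RW_R^\dagger ,
\end{equation}
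where $W_R=\prod_{i\in R}W_i$, $\Gamma_R=(\prod_{i\in R}G_i)\Gamma$ and $\Gamma_R^2=-1$.

For the lemma, number the branches so that $p\in A_1$, and take $R=\{2,\dots,k\}$. Equations (\ref{eq:op}) and (\ref{eq:prod}) give
\[
(1+\Gamma)K=\Big(\prod_{i\geq2}K_i\Big)W_R\,(K_1+\lambda K_1'\Gamma_R)\,W_R^\dagger .
\]
The middle factor is proportional to a normal form for $S_1$, with $\Gamma_R$ in place of $\Gamma$ and $\tan(\theta_{p_1}/2)=\lambda$. No other factor depends on $\theta_p$.

The site $p$ is free in $S_1$, because each loop $\ell$ of $\bar S_1$ gives the loop $\ell+\iota(\ell)\ell_2$ of $S$. Apply the lemma to $S_1$ to obtain $E$ and $W_1$, and put $W=W_RW_1$. The number of rotations is at most $\sum n_i^*=n^*$.

It remains to check the values of $a_p$. The generators of $W_R$ correspond to vectors of $S$ that vanish on $A_1$. The Pauli operators of $S_1$ correspond to vectors of $S$ with the same restriction to $A_1$. So $a_p$ is as required, and the lemma follows.

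For the theorem, take $R$ to be all branches:
\[
(1+\Gamma)K=\Big(\prod_iK_i\Big)W_R\,(1+\lambda\Gamma_R)\,W_R^\dagger .
\]
Here $1+\Gamma$ is a multiple of a Clifford unitary, and $1+\lambda\Gamma_R$ is a multiple of one Pauli rotation. Apply the theorem inductively to each $K_i$. Since $n\geq k\geq3$, we have $\sum|A_i|^2\leq(n-2)^2+2$. The total number of rotations is at most
\[
5\big[(n-2)^2+2\big]+8n+1\leq5n^2 .
\]
\qed

\end{document}
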